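\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\br}{{\mathfrak b}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Connectivity and domination by products]{Highly connected manifolds and domination by products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnote[0]{{\it 2020 Mathematics Subject Classification}: 57N65, 55P62, 55P35, 19D55 \\
{\it Key words and phrases.} Domination by products, highly connected manifold, free loop space, cyclic homology, Sullivan model.}


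\begin{abstract}
We show that no connectivity assumption forces a closed manifold to be dominated by a product. For every $k$ and every sufficiently large $n$, we construct a $k$-connected closed $n$-manifold which receives no map of non-zero degree from a non-trivial product. Thus a question of Kotschick and L\"oh has a negative answer in every connectivity. In the opposite direction, for $k\geq 3$, every $k$-connected closed manifold of dimension at most $5k+2$ is dominated by a product with a three-dimensional factor.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite[Chapter 5$G_+$]{Gromov} raised the problem of representing homology classes by products of manifolds. Kotschick and L\"oh \cite{K-L} found obstructions in the fundamental group, and they asked whether every closed oriented manifold with finite fundamental group is dominated by a product. One expects an affirmative answer to become more likely as the connectivity grows. This paper decides whether any amount of connectivity suffices.

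Throughout, manifolds are smooth, closed, connected, oriented and of positive dimension, and (co)homology has rational coefficients. A manifold $M$ is {\it dominated by a product} if there is a map $Y\times Z\to M$ of non-zero degree for some manifolds $Y$ and $Z$. We refer to \cite{F-H-T} for Sullivan and Quillen models.

The question of Kotschick and L\"oh reduces to simply-connected manifolds. The answer is affirmative in dimensions two and three, where only spheres occur, in dimension four by \cite{K-L}, and in dimension five by a theorem of Neofytidis \cite{Neo}. Our main result is the following.

\begin{thm}\label{thm:main}
For every $k\geq 1$ there is an integer $n_0$ with the following property. For each $n\geq n_0$, there exists a $k$-connected, stably parallelizable $n$-manifold which is not dominated by a product.
\end{thm}

The dimension has to grow with the connectivity. A $k$-connected manifold of dimension at most $4k+2$ is formal \cite{Miller}, and up to dimension $5k+2$ its failure to be formal is measured by a single tensor \cite{C-N}. We obtain an affirmative answer in the whole of the latter range.

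\begin{thm}\label{thm:positive}
Let $k\geq 3$ and let $M$ be a $k$-connected manifold of dimension $n\leq 5k+2$. Then there is a map $Y\times Z\to M$ of non-zero degree with $\dim Y=3$.
\end{thm}

Two obstructions enter the proof of Theorem \ref{thm:main}. One lives in the cohomology algebra. It forces one of the two factors to have dimension at most a constant $K$, which depends on $k$. The other excludes a factor of dimension at most $K$, for any prescribed $K$. It comes from the Hochschild complex of a Sullivan model, that is, from the free loop space with its circle action, and it is natural both for maps and for integration along a factor. Most of the work lies in realizing this second obstruction, to an arbitrarily high order, on an arbitrarily highly connected space.

The second obstruction is closely related to the higher BV-exactness of Kuribayashi, Naito, Wakatsuki and Yamaguchi \cite{K-N-W-Y}; see Remark \ref{rem:loop}. They exhibit a space which is not BV-exact, a phenomenon of first order. Another first order precedent is Cornulier's nilpotent Lie algebra with non-zero Koszul map \cite{Cor}.

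The paper is arranged as follows. Section 2 introduces $j$-constant cocycles and constructs them on highly connected spaces. Section 3 treats the obstruction in the cohomology algebra and ends with the proof of Theorem \ref{thm:main}. In Section 4 we prove Theorem \ref{thm:positive} by a computation in a Lie model of a mapping space.

\section{Cocycles which are constant to a high order}

Let $A=(\wedge V,d)$ be a free graded commutative algebra with a differential of degree $+1$; generators of degree $\leq 0$ are allowed for the moment. Put
$$
\Omega_A=\wedge(V\oplus DV),\qquad |Dv|=|v|+1 .
$$
We extend $D$ and $d$ to derivations with $D^2=0$ and $dD+Dd=0$, and we put $\delta=d+D$. Let $\Omega_A^p=A\otimes\wedge^pDV$ be the part of {\it weight} $p$. The ideal $F^p=\bigoplus_{i\geq p}\Omega^i_A$ is stable under $\delta$. All these constructions are natural in $A$.

We call a homogeneous element $a\in A$ {\it $j$-constant} if there is an element $\hat a$ of the same degree with
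$$
\hat a\in a+F^1\qquad\text{and}\qquad \delta\hat a\in F^{j+1}.
$$
Such an $\hat a$ is called a {\it lift} of $a$. A $j$-constant element is a cocycle, and every cocycle is $0$-constant. Sums and products of lifts are lifts.

\begin{rem}\label{rem:loop}
Suppose that $A$ is the minimal model of a simply-connected space $X$ of finite type. Up to regrading, $(\Omega_A,d)$ is the model of the free loop space $LX$ and $D$ describes the circle action \cite{V-B}. In these terms, $a$ is $j$-constant when the pull-back of $[a]$ to $LX$ extends over $S^{2j+1}\times_{S^1}LX$. We shall use only the algebraic definition.
\end{rem}

\begin{prop}\label{prop:small}
Let $A$ be a Sullivan model of a space $X$ and $a\in A^n$ a $j$-constant cocycle. Let $f:Y\times Z\to X$ be a map from a product of manifolds of total dimension $n$. If $\dim Y\leq 2j$, then $f^*[a]=0$.
\end{prop}

\begin{proof}
Choose Sullivan models $A_Y=(\wedge V,d)$ and $A_Z$ generated in positive degrees, and a representative $\varphi:A\to A_Y\otimes A_Z$ of $f$. Let $\int_Z:\Omega_{A_Z}\to A_Z\to\Q$ be the projection to weight zero followed by a chain map which represents evaluation on $[Z]$. The map
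$$
\textstyle 1\otimes\int_Z:\ \Omega_{A_Y\otimes A_Z}=\Omega_{A_Y}\otimes\Omega_{A_Z}\longrightarrow\Omega_{A_Y}
$$
commutes with $\delta$ up to sign and sends $F^p$ to $F^p$. Hence $b=(1\otimes\int_Z)\varphi(a)$ is a $j$-constant cocycle of $A_Y$ of degree $\dim Y$.

Let $\hat b$ be a lift of $b$. The ideal $F^{j+1}$ of $\Omega_{A_Y}$ lies in degrees $\geq 2j+2$, while $|\delta\hat b|\leq 2j+1$. Thus $\delta\hat b=0$. The algebra $\Omega_{A_Y}$ is free on $V\oplus\delta V$, so its $\delta$-cohomology vanishes in positive degrees. Therefore $\hat b$ is $\delta$-exact, and its part of weight zero, namely $b$, is $d$-exact. We conclude that $\la f^*[a],[Y\times Z]\ra=\pm\la[b],[Y]\ra=0$.
\end{proof}

The main result of this section is the following.

\begin{thm}\label{thm:constants}
Let $r\geq 2$ and $j\geq 1$. For every sufficiently large $n$, there is a finitely generated Sullivan algebra with generators in degrees $\geq r$ which contains a non-exact $j$-constant cocycle of degree $n$.
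\end{thm}

We prove it after treating algebras generated in degrees $0$ and $-1$, and then algebras generated in degree $1$. By a {\it Koszul complex} we mean here an algebra
$$
A=\Q[x_1,\dots,x_m]\otimes\wedge(p_1,\dots,p_l),\qquad |x_i|=0,\quad |p_i|=-1,
$$
such that the polynomials $dp_i$ have no constant term and each $x_i$ is nilpotent in $H^0(A)$. Then $H^0(A)=\Q\oplus\m$ for a finite dimensional nilpotent ideal $\m$.

\begin{lem}\label{lem:degree0}
For every $j\geq 0$, there are a Koszul complex $A$ and a $j$-constant element $f\in A^0$ whose class is a non-zero element of $\m$.
\end{lem}

\begin{proof}
We start from a polynomial which does not lie in its Jacobian ideal; compare \cite{Saito}. Put $g=u^5+v^5+u^2v^2$. Let $G$ be the Koszul complex on the variables $u,v$ whose relations $dp_i$ are the partial derivatives $g_u$, $g_v$ and all monomials of degree $6$. Consider the linear form with value $5$ on $u^2v^2$, value $-2$ on $u^5$ and on $v^5$, and value $0$ on the other monomials. It vanishes on the ideal of relations and has value $1$ on $g$. Hence $g\neq0$ in $H^0(G)$, while $g^2=0$ there. Moreover, $Dg=g_uDu+g_vDv$ is $d$-exact.

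Let $\varepsilon\in G^{\otimes q}$ be the sum of the $q$ copies of $g$. Then $D\varepsilon$ is $d$-exact, and we have $\varepsilon^q\neq0$ and $\varepsilon^{q+1}=0$ in $H^0(G^{\otimes q})$.

We argue by induction on $j$. For $j=0$, take $f=x$ and $dp=x^2$. Suppose that $A$ and $f$ are given for $j$, and choose $q\geq 1$ such that $x_i^{q+1}=0$ in $H^0(A)$ for all $i$. Let $E=(G^{\otimes q})^{\otimes m}$, and let $\varepsilon_1,\dots,\varepsilon_m$ be the copies of $\varepsilon$ in $E$. Substituting $\varepsilon_i$ for $x_i$ in the relations of $A$, we obtain a Koszul complex $A'=E\otimes\wedge(p_1,\dots,p_l)$ and a morphism $\varphi:A\to A'$.

The algebra $T=\Q[x_1,\dots,x_m]/(x_1^{q+1},\dots,x_m^{q+1})$ embeds in $H^0(E)$. Since $T$ is self-injective, this embedding splits as a map of $T$-modules. It follows that
$$
H^0(A)\longrightarrow H^0(A')=H^0(E)\otimes_TH^0(A)
$$
is injective. It remains to show that $\varphi(f)$ is $(j+1)$-constant.

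Choose a lift $\hat f$ with no terms of weight $>j$. Then $\kappa=\delta\hat f$ is a $d$-cocycle in $\Omega_A^{j+1}$ of degree $1$. The only generators of $\Omega_A$ of positive degree are the $Dx_i$. Hence $\kappa$ lies in the ideal which they generate.

Write $D\varepsilon_i=d\xi_i$ with $\xi_i\in\Omega^1_{A'}$. Let $\varphi_1:A'\otimes_A\Omega^1_A\to\Omega^1_{A'}$ be induced by $\varphi$, and define an $A'$-linear homotopy $h$ by $h(Dx_i)=\xi_i$ and $h(Dp_i)=0$. The chain map $\varphi_0=\varphi_1-dh-hd$ kills every $Dx_i$. Now $\Omega^{j+1}$ is the $(j+1)$-st graded symmetric power of the module $\Omega^1$. In characteristic zero, homotopic maps of differential modules induce homotopic maps on symmetric powers, since these are natural summands of tensor powers. The symmetric power of $\varphi_0$ kills $\kappa$, and so $\varphi(\kappa)=d\eta$ for some $\eta\in\Omega^{j+1}_{A'}$. Then $\delta(\varphi(\hat f)-\eta)=-D\eta\in F^{j+2}$, as required.
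\end{proof}

\begin{lem}\label{lem:degree1}
For every $j\geq1$, there is a finite dimensional nilpotent Lie algebra $\g$ whose cochain algebra $C^*(\g)$ contains a non-exact $j$-constant cocycle $\gamma$ of degree $2j+1$.
\end{lem}

\begin{proof}
Take $A$, $f$ and $\m$ as in Lemma \ref{lem:degree0}, and a linear form $\lambda$ on $\m$ with $\lambda(f)\neq0$. Put $\g=\mathfrak{gl}_{2j+1}(\m)$. Let $\theta\in C^1(\g)\otimes\g$ be the Maurer--Cartan form, so that $d\theta+\theta^2=0$, and put $\gamma=\lambda\tr(\theta^{2j+1})$.

The curvature of $\theta$ with respect to $\delta$ is $\delta\theta+\theta^2=D\theta$. The Chern--Simons form \cite{C-S}
$$
cs=(j+1)\int_0^1\lambda\tr\bigl(\theta\,(s\,\delta\theta+s^2\theta^2)^j\bigr)\,ds
$$
therefore satisfies $\delta(cs)=\lambda\tr((D\theta)^{j+1})\in F^{j+1}$. Its part of weight zero is $\gamma$ multiplied by $(j+1)\int_0^1(s^2-s)^jds\neq 0$. Thus $\gamma$ is $j$-constant.

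To see that $\gamma$ is not exact, we regard $A$ as a non-negatively graded chain algebra. By \cite[Section 5.4]{Loday}, the Hochschild mixed complex of $A$ is quasi-isomorphic to $(\Omega_A,d,D)$, where an element of weight $p$ and degree $i$ has homological degree $2p-i$. The components of weights $j,j-1,\dots,0$ of a lift $\hat f$ thus define a class in $HC_{2j}(A)$. The $j$-th power of the periodicity operator $S$ sends this class to $[f]\in HC_0(A)=\Q\oplus\m$. Passing to the quotient $\Q\oplus\m$ of $A$ and then to reduced cyclic homology, we obtain $c\in HC_{2j}(\m)$ with $S^jc=f$.

The groups $HC_*(\m)$ are computed by Connes' complex, which consists of the cyclic coinvariants of the spaces $\m^{\otimes(i+1)}$ \cite[Section 2.2]{Loday}. The class $S^j\lambda$ is the cup product of the trace $\lambda$ with a generator of $HC^{2j}(\Q)$ \cite[III.1]{Connes}. Hence it is represented by a non-zero multiple of the cocycle
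$$
a_0\otimes\cdots\otimes a_{2j}\longmapsto\lambda(a_0\cdots a_{2j}),
$$
and this cocycle does not vanish on $c$.

With matrix units $E_{pq}$, the Loday--Quillen map
$$
a_0\otimes\cdots\otimes a_i\longmapsto E_{12}a_0\wedge E_{23}a_1\wedge\cdots\wedge E_{i+1,1}a_i\qquad(i\leq 2j)
$$
is a chain map from Connes' complex to the $\mathfrak{gl}_{2j+1}(\Q)$-coinvariants of $C_*(\g)$; see \cite{L-Q} or \cite[Section 10.2]{Loday}. The action on $C_*(\g)$ is semisimple, so the image of $c$ lifts to a cycle of $C_*(\g)$. The cocycle $\gamma$ is invariant, and its value on the image of $a_0\otimes\cdots\otimes a_{2j}$ is $\pm(2j+1)\lambda(a_0\cdots a_{2j})$, with a fixed sign. Thus $\gamma$ is non-zero on a cycle.
\end{proof}

We now raise the connectivity. We multiply the generators of $C^*(\g)$ by powers of a new variable $t$, and we make a power of $t$ cohomologous to an expression in copies of $\gamma$. A truncated binomial series then provides lifts of all high powers of $t$.

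\begin{proof}[Proof of Theorem \ref{thm:constants}]
Put $e=2j+1$ and let $\tau\geq r$ be a power of $2$. Take $\g$, $\gamma$ and a lift $\hat\gamma$ as in Lemma \ref{lem:degree1}. Choose generators $\theta_1,\theta_2,\dots$ of $C^*(\g)$ with $d\theta_i\in\wedge^2(\theta_1,\dots,\theta_{i-1})$. Since $e$ is odd, every large $n$ can be written as
$$
n=\tau N+em,\qquad 0\leq m<\tau ,
$$
and $N$ tends to infinity with $n$.

Let $B$ be the tensor product of $\tau N+m$ copies of $C^*(\g)$, and adjoin a cocycle $t$ of degree $\tau$. Let $\widetilde B\subset B[t]$ be generated by $t$ and by the elements $t^{2^i}\theta_i$ of all the copies. Since $2^a+2^b\leq2^i$ for $a,b<i$, it is a Sullivan algebra on these generators, and
$$
\Omega_{\widetilde B}\subset\Omega_{\widetilde B}[t^{-1}]=\Omega_{B[t]}[t^{-1}].
$$
There is an integer $\mu\geq 1$, independent of $n$, such that $t^\mu$ times any product of at most $\tau$ copies of $\hat\gamma$ lies in $\Omega_{\widetilde B}$.

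Divide the copies of $C^*(\g)$ into $N$ groups of size $\tau$ and one group of size $m$. Let $b_1,\dots,b_N$ and $c$ be the products of the copies of $\gamma$ in the respective groups, and put $b=b_1+\cdots+b_N$. Observe that $|b|=\tau e=|t^e|$. Replacing $\gamma$ by $\hat\gamma$ gives lifts $\hat b$ and $\hat c$. Define
$$
A=\widetilde B\otimes\wedge(z),\qquad dz=t^\mu(b-t^e).
$$
This is a finitely generated Sullivan algebra with generators in degrees $\geq r$. Assume that $N\geq j(e+\mu+1)+\mu$. We claim that $a=t^Nc\in A^n$ has the required properties.

In $\Omega_A[t^{-1}]$, put
$$
\rho=\hat b-t^e-\delta(t^{-\mu}z),\qquad
w=\sum_{i=0}^{j}\binom{N/e}{i}\,t^{N-ei}\rho^i .
$$
The element $\rho$ has even degree and no part of weight zero, and $t^{\mu+1}\rho\in\Omega_A$. Moreover $\delta(t^e+\rho)=\delta\hat b\in F^{j+1}$. Modulo $F^{j+1}$, the element $w$ is a unit and $w^e=(t^e+\rho)^N$. Applying $\delta$ to this equation, we find that $\delta w\in F^{j+1}$. By the assumption on $N$, the product $w\hat c$ lies in $\Omega_A$. It is therefore a lift of $a$.

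Finally, sending $z$ to zero defines a morphism $A\to B[t]/(t^e-b)$. As a complex, the target is the direct sum of the $Bt^i$ for $0\leq i<e$. The image of $a$ is $b^sc\,t^{N-es}$, where $s=\lfloor N/e\rfloor$. Since $b_i^2=0$, the element $b^s$ is $s!$ times the sum of the products of $s$ distinct $b_i$. The K\"unneth formula shows that $[b^sc]\neq0$ in $H(B)$. Hence $a$ is not exact.
\end{proof}

\section{A method for excluding two large factors}

Fix $r\geq2$. Give the torus $T^n$ its standard cell structure, and let $P$ be its quotient by the $(r-1)$-skeleton. The space $P$ is $(r-1)$-connected, and
$$
H^*(P)=\Q\oplus I,\qquad I=\wedge^{\geq r}U,\qquad U=H^1(T^n).
$$
Let $\omega$ generate $H^n(P)$. We denote by $P'$, $I'$ and $\omega'$ a second copy of these data. Each of $\omega$ and $\omega'$ is non-zero on products of tori of any complementary dimensions. The two classes together behave very differently.

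\begin{prop}\label{prop:large}
There is a constant $K$, depending only on $r$, with the following property. Let $n\geq4r^4$ and let $f:Y\times Z\to P\vee P'$ be a map from a product of manifolds of total dimension $n$. If $\dim Y>K$ and $\dim Z>K$, then $f^*\omega=0$ or $f^*\omega'=0$.
\end{prop}

\begin{proof}
Put $H=H^*(Y)\otimes H^*(Z)$ and $p=2r^2$. For a homogeneous class $x$ of $P\vee P'$, let $x_i$ be the component of $f^*x$ in $H^i(Y)\otimes H^*(Z)$, and put
$$
x(z)=\sum_{i=0}^{|x|}x_iz^i\in H[z],\qquad g(x)=x_{|x|},\qquad h(x)=x_0 .
$$
These formulae define three morphisms of algebras. The map $g$ takes values in $H^*(Y)\otimes1$, and $h$ takes values in $1\otimes H^*(Z)$.

We first show that $h(I')=0$ or $g(\wedge^{\geq p}U)=0$. The argument is that of McCoy's theorem on zero divisors \cite{McCoy}. Suppose that $h(I')\neq0$. Since $I'$ is generated in degrees $<2r$, there is a class $u\in I'$ of degree $<2r$ with $h(u)\neq0$. Let $y_1,\dots,y_{2r}\in I$ be homogeneous and put
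$$
v_s(z)=u(z)\,g(y_1)\cdots g(y_s).
$$
Since $I'\cdot I=0$, we have $v_s(z)y_{s+1}(z)=0$. If $v_s$ has degree at most $l$ in $z$, the coefficient of $z^{l+|y_{s+1}|}$ in this equation shows that $v_{s+1}$ has degree at most $l-1$. Thus $v_{2r}=0$. Its constant term $h(u)g(y_1\cdots y_{2r})$ is, up to sign, a tensor product of two classes. Hence $g(y_1\cdots y_{2r})=0$. Such products span $\wedge^{\geq p}U$, and the assertion follows.

Interchanging $Y$ with $Z$ and $P$ with $P'$ if necessary, we may assume that $g(\wedge^{\geq p}U)=0$. In other words,
\begin{equation}\label{eq:degree}
\deg_z x(z)<|x|\qquad\text{for homogeneous } x\in\wedge^{\geq p}U .
\end{equation}
Choose a basis $e_1,\dots,e_n$ of $U$ and put $\vartheta=\sum e_i\otimes e_i^*\in\wedge U\otimes\wedge U^*$, where $U^*$ is regarded as odd. Apply $x\mapsto x(z)$ to the first tensor factor of $\vartheta^p$ and of $\vartheta^{p+1}$. We obtain polynomials $\xi(z)$ and $\eta(z)$ over the commutative ring $(H\otimes\wedge U^*)^{\rm even}$. By \eqref{eq:degree}, they satisfy
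\begin{equation}\label{eq:cusp}
\deg\xi\leq p-1,\qquad\deg\eta\leq p,\qquad\xi^{p+1}=\eta^p .
\end{equation}

Let $R$ be the universal commutative $\Q$-algebra carrying a solution of \eqref{eq:cusp}. It is generated by the coefficients $\xi_0,\dots,\xi_{p-1},\eta_0,\dots,\eta_p$ and depends only on $r$. Over an algebraically closed field, every solution of \eqref{eq:cusp} is constant. Indeed, if $\xi\neq0$, each root of $\xi$ has multiplicity divisible by $p$, so that $\xi$ has no root. By the Nullstellensatz, the ideal $J\subset R$ generated by the $\xi_i$ and $\eta_i$ with $i\geq1$ satisfies $J^{\nu+1}=0$ for some $\nu$. Consequently, for every solution of \eqref{eq:cusp} over a commutative $\Q$-algebra, all the products $\xi^s\eta^t$ have degree at most $K:=\nu p$.

Since $n\geq p^2$, we can write $n=sp+t(p+1)$ with $s,t\geq0$. The element $\vartheta^n$ is a non-zero multiple of $\omega\otimes e_1^*\cdots e_n^*$, and its image is $\xi^s\eta^t$. Hence $\omega(z)$ has degree at most $K$. On the other hand, $\omega(z)=(f^*\omega)z^{\dim Y}$ and $\dim Y>K$. This yields $f^*\omega=0$.
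\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=k+1$. Take $K$ as in Proposition \ref{prop:large} and choose $j\geq 1$ with $2j\geq K$. Let $n\geq4r^4$ be so large that Theorem \ref{thm:constants} provides a Sullivan algebra $A$ and a non-exact $j$-constant cocycle $a\in A^n$. The spatial realization $|A|$ is $k$-connected and has $A$ as a Sullivan model. Put
$$
X=P\vee P'\vee|A|,
$$
and choose a class $\alpha\in H_n(X)$ on which each of $\omega$, $\omega'$ and $[a]$ is non-zero.

Rational framed bordism coincides with rational homology. Hence a non-zero multiple of $\alpha$ is represented by a map $\phi:M\to X$ from a stably framed manifold. As $n>2k+2$, framed surgeries on spheres of dimension at most $k$ make $M$ into a $k$-connected manifold \cite[Sections 5 and 6]{K-M}. The map $\phi$ extends over their traces because $X$ is $k$-connected. So we may assume that $M$ is $k$-connected.

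Suppose that $f:Y\times Z\to M$ has non-zero degree. Then $\omega$, $\omega'$ and $[a]$ all pull back non-trivially under $\phi f$. Projecting to $P\vee P'$ and applying Proposition \ref{prop:large}, we see that one factor has dimension at most $K\leq2j$. Projecting to $|A|$, we obtain a contradiction to Proposition \ref{prop:small}.
\end{proof}

\section{Dominations with a three-dimensional factor}

In this section we prove Theorem \ref{thm:positive}. We begin with an algebraic model for the factor $Y$.

Let $U$ have a basis consisting of elements $a_{i\alpha}$, $u_\alpha$ and $v_\alpha$ of degree $1$, where $1\leq i\leq4$ and $1\leq\alpha\leq3$. Define a differential on $\wedge U$ by
$$
da_{i\alpha}=0,\qquad du_\alpha=a_{1\alpha}a_{2\alpha},\qquad dv_\alpha=a_{3\alpha}a_{4\alpha}.
$$
Let $\beta:\wedge U\to\Q$ have value $1$ on the ten monomials
\begin{equation}\label{eq:monomials}
a_{i1}a_{i2}a_{i3},\qquad a_{1\alpha}a_{2\alpha}v_\alpha,\qquad a_{3\alpha}a_{4\alpha}u_\alpha ,
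\end{equation}
and value $0$ on the remaining basis monomials. Then $\beta d=0$. Indeed, the only monomial whose differential involves \eqref{eq:monomials} is $u_\alpha v_\alpha$, and its two contributions cancel.

It follows that $B=\wedge U/\{x\mid\beta(x\cdot\wedge U)=0\}$ is a differential algebra which satisfies Poincar\'e duality in dimension $3$, and that $dB^2=0$. Let $\omega\in B^3$ satisfy $\beta(\omega)=1$. Two of the monomials \eqref{eq:monomials} share at most one generator. Hence $B^1=U$, and we denote by $\{b^*\}$ the basis of $B^2$ dual to the generators $b$. If $bb'b''$ is one of these monomials up to order, then $bb'=\pm(b'')^*$. All other products of two generators vanish. In particular, $du_\alpha=v_\alpha^*$ and $dv_\alpha=u_\alpha^*$. We also put $1^*=\omega$.

For a differential graded Lie algebra $L$, let $C_*(L)=\wedge(sL)$ be the Chevalley--Eilenberg complex. Its differential is the sum of the internal differential and the bracket differential $\br$, which lowers the word length by one. We write $bx$ for $b\otimes x\in B\otimes L$.

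\begin{lem}\label{lem:grid}
Let $L_0=\LL(W_0)$ be a free graded Lie algebra with zero differential. Every cycle in the subspace $sW_0\cdot s(\omega\,\LL^3(W_0))$ of $C_*(B\otimes L_0)$ is a boundary.
\end{lem}

\begin{proof}
The part of $C_*(B\otimes L_0)$ involving four letters is $\mathcal C\otimes_{\Sigma_4}W_0^{\otimes4}$, where $\mathcal C$ is the multilinear part for four letters $x_1,\dots,x_4$ of degree zero. It suffices to prove the assertion in $\mathcal C$. We write $\sim$ for equality modulo boundaries.

When $b$ is $1$ or a generator of $B$, put $\la x,y\ra_b=\pm s(bx)\,s(b^*y)$, with the sign chosen so that $\br\la x,y\ra_b=s(\omega[x,y])$. Put
\begin{gather*}
p=[x_1,x_2],\qquad q=[x_3,x_4],\\
r_1=[x_2,q],\quad r_2=[q,x_1],\quad r_3=[x_4,p],\quad r_4=[p,x_3].
\end{gather*}
By the Jacobi identity, $T=\sum_i\la x_i,r_i\ra_1$ is a cycle. The multilinear cycles in question form the kernel of a surjection from a space of dimension $8$ onto one of dimension $6$. This kernel is spanned by $T$ and its image under the transposition of $x_2$ and $x_3$. Thus we have to show that $T\sim0$.

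For $b=1$ or $b=a_{i\alpha}$, the boundary of $s(x)s(by)s(b^*z)$ gives
\begin{equation}\label{eq:R1}
\la x,[y,z]\ra_1+\la y,[z,x]\ra_b-\la[x,y],z\ra_b\sim0 .
\end{equation}
For a monomial $bb'b''$ in \eqref{eq:monomials}, we have
\begin{equation}\label{eq:R2}
\pm\br\bigl(s(bx)s(b'y)s(b''z)\bigr)=\la x,[y,z]\ra_b+\la y,[z,x]\ra_{b'}+\la z,[x,y]\ra_{b''} .
\end{equation}
In both formulae, the relative signs are forced by $\br^2=0$ and the Jacobi identity.

Put $w_{i\alpha}(x,y)=\la x,y\ra_{a_{i\alpha}}-\la x,y\ra_1$. Subtracting two instances of \eqref{eq:R1} gives $w_{i\alpha}([x,y],z)\sim w_{i\alpha}(y,[z,x])$. By antisymmetry in $x$ and $y$, these are also equivalent to $w_{i\alpha}(x,[y,z])$. It follows that $w_{i\alpha}(p,q)$, $w_{i\alpha}(q,p)$ and the four elements $w_{i\alpha}(x_l,r_l)$ all have the same class, which we denote by $w_{i\alpha}$.

Relation \eqref{eq:R1} also gives $\la x_3,r_3\ra_1+\la x_4,r_4\ra_1\sim\la q,p\ra_1$. Apply \eqref{eq:R2} to the monomial $a_{i1}a_{i2}a_{i3}$ and the triple $(x_1,x_2,q)$. The internal differential vanishes on the chain concerned, so we obtain
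\begin{equation}\label{eq:rows}
T+w_{i1}+w_{i2}+w_{i3}\sim0\qquad(1\leq i\leq4).
\end{equation}

Next, fix $\alpha$ and omit it from the notation. Consider the chain
$$
s(a_1x_1)s(a_2x_2)s(a_3x_3)s(a_4x_4)\pm s(a_1x_1)s(a_2x_2)s(vq)\pm s(a_3x_3)s(a_4x_4)s(up).
$$
Up to order, the only non-zero products of two of the $a_i$ are $a_1a_2=du$ and $a_3a_4=dv$. We can therefore choose the signs so that the terms of length three in the boundary cancel. By \eqref{eq:R2}, the boundary is then
$$
\epsilon\bigl(\la x_1,r_1\ra_{a_1}+\la x_2,r_2\ra_{a_2}+\la q,p\ra_v\bigr)
+\epsilon'\bigl(\la x_3,r_3\ra_{a_3}+\la x_4,r_4\ra_{a_4}+\la p,q\ra_u\bigr)
$$
for some signs $\epsilon$ and $\epsilon'$. Since $uv=0$, the boundary of $s(up)s(vq)$ is $\pm(\la q,p\ra_v+\la p,q\ra_u)$; the relative sign is forced because $\br$ kills this boundary. The internal differential kills both boundaries and every $\la x_i,r_i\ra_{a_i}$, but it does not kill $\la q,p\ra_v$. Hence $\epsilon=\epsilon'$, and so $\sum_i\la x_i,r_i\ra_{a_i}\sim0$. This means that
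\begin{equation}\label{eq:columns}
T+w_{1\alpha}+w_{2\alpha}+w_{3\alpha}+w_{4\alpha}\sim0\qquad(1\leq\alpha\leq3).
\end{equation}
Subtracting the sum of the three relations \eqref{eq:columns} from the sum of the four relations \eqref{eq:rows}, we get $T\sim0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
Put $r=k+1$, so that $4\leq r\leq n\leq5r-3$. By a theorem of Stasheff \cite{Sta}, see also \cite[Section 3]{B-M}, the manifold $M$ has a minimal Quillen model $L=(\LL(W\oplus\Q\mu),\partial)$ in which $|\mu|=n-1$ and $\partial\mu$ is quadratic. The space $W$ lies in degrees from $r-1$ to $n-r-1$. For degree reasons, $\partial=\partial_2+\partial_3$, where $\partial_i$ sends generators to brackets of length $i$. We have $\partial_3\mu=0$.

A free graded Lie algebra has no homology in homological degrees $\geq2$, with any coefficients. Removing the component of least length repeatedly, we obtain the following fact for $N=\Q$ and for $N=L$.

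\smallskip
\noindent
$(*)$ In $C_*(L;N)$, a cycle in $\wedge^{\geq2}(sL)\otimes N$ is the boundary of a chain in $\wedge^{\geq3}(sL)\otimes N$.

\smallskip
Choose $c_2\in\wedge^2(sW)$ such that the boundary of $s\mu+c_2$ has no term of length one. By $(*)$, there is a cycle $c=s\mu+c_2+c'$ in $C_*(L)$ with $c'\in\wedge^{\geq3}(sL)$.

The subcomplex $C_*(L)\cdot s(\omega L)$ of $C_*(B\otimes L)$ is a shift of $C_*(L;L)$. For a derivation $\varphi$ of $L$, the derivation $y\mapsto\omega\varphi(y)$ induces a map $\iota_\varphi$ from $C_*(L)$ to this subcomplex. It commutes with $\br$ in the graded sense, and its commutator with the internal differential is $\pm\iota_{[\varphi,\partial]}$.

Let $E$ be the derivation which multiplies each generator $y$ by $|y|+1$. Then $[E,\partial_i]=(i-2)\partial_i$, and so $[E,\partial]=\partial_3$. The boundary of $\iota_Ec$ is therefore $\pm(e_0+e_1)$, where
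$$
e_0=\iota_{\partial_3}c_2\in sW\cdot s(\omega\,\LL^3(W)),\qquad
e_1=\iota_{\partial_3}c'\in\wedge^{\geq2}(sL)\cdot s(\omega L).
$$
The degrees of the four letters in a term of $e_0$ add up to $n-3$. Each letter thus has degree at most $n-3r\leq2r-3$. The differential $\partial$ vanishes on $W_0=W_{\leq2r-3}$, so the internal differential kills $e_0$. Moreover, $\br e_0$ is the only term of length one in the boundary of the cycle $e_0+e_1$, so it vanishes. Hence $e_0$ and $e_1$ are both cycles.

By Lemma \ref{lem:grid}, $e_0$ bounds a chain in $C_*(B\otimes\LL(W_0))$. By $(*)$, $e_1$ bounds a chain of length at least four. Neither chain involves $s(\omega\mu)$ in length one. Correcting $\iota_Ec$ by these chains, we obtain a cycle $\Theta\in C_{n-3}(B\otimes L)$ in which $s(\omega\mu)$ has coefficient $\pm n\neq0$.

It remains to realize $\Theta$ geometrically. Since $r\geq4$, the Lie algebra $B\otimes L$ is non-negatively graded, and $C=C^*(B\otimes L)$ is a connected cochain algebra. As in Haefliger's model of a mapping space \cite{Hae}, there is an evaluation morphism
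$$
C^*(L)\longrightarrow B\otimes C,\qquad (sy)^*\longmapsto\sum_b\pm\,b\otimes s(by)^*,
$$
where $b$ and $y$ run through bases of $B$ and $L$. The cocycle $(s\mu)^*$ generates $H^n(M)$. Its image has a non-zero component in $H^3(B)\otimes H^{n-3}(C)$, as one sees by pairing with $\beta\otimes\Theta$.

Let $\wedge V$ be the minimal Sullivan model of $M$. Lift $\wedge V\to B\otimes C$ to the tensor product of Sullivan models of $B$ and $C$. The subalgebra $\wedge V^{\leq n}$ lands in $A_1\otimes A_2$ for finitely generated Sullivan subalgebras $A_1$ and $A_2$ of these models. Their realizations are nilpotent rational spaces with $H^*(|A_i|)=H(A_i)$ \cite{B-G}. We thus obtain a map from $|A_1|\times|A_2|$ to the $n$-th Postnikov section of $M_\Q$, under which the top class of $M$ has a non-zero component in bidegree $(3,n-3)$.

By Thom's theorem \cite{Thom}, rational homology is spanned by images of fundamental classes. Hence there are maps $Y\to|A_1|$ and $Z_0\to|A_2|$ from manifolds of dimensions $3$ and $n-3$ such that the top class is non-zero on $Y\times Z_0$. As $\dim(Y\times Z_0)=n$, the resulting map lifts to $M_\Q$. This shows that the top class of $M$, pulled back by evaluation and integrated over $Y$, is non-zero in $H^{n-3}(\Map(Y,M_\Q))$.

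Since $\dim Y\leq k$, the space $\Map(Y,M)$ is connected. It is nilpotent, and $\Map(Y,M_\Q)$ is its rationalization \cite[Chapter II]{H-M-R}. So the corresponding class in $H^{n-3}(\Map(Y,M))$ is non-zero. By Thom's theorem again, it is non-zero on some manifold $Z\to\Map(Y,M)$ of dimension $n-3$. The adjoint map $Y\times Z\to M$ has non-zero degree.
\end{proof}

We close with a comment on the dimensions which occur.

\begin{rem}
Let $n(k)$ be the least dimension of a $k$-connected manifold which is not dominated by a product. Theorems \ref{thm:main} and \ref{thm:positive} give
$$
5k+3\leq n(k)<\infty\qquad(k\geq3).
$$
The upper bound supplied by our proof is very large, because of the iteration in Lemma \ref{lem:degree0} and the use of the Nullstellensatz in Proposition \ref{prop:large}. We have not determined the growth of $n(k)$; in particular, we do not know whether it is linear.
\end{rem}

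\end{document}
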